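\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ztwo}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\Gh}{\hat{G}}
\newcommand{\Gt}{\tilde{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
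\newcommand{\res}{\mathrm{res}}
\newcommand{\pser}[1]{[\![#1]\!]}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\BW}{BW}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}

\title[The converse of Real Kn\"orrer periodicity]{Matrix factorizations, spin structures and the converse of Real Kn\"orrer periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spellmann and Young proved two Real forms of Kn\"orrer periodicity, one antilinear and one contravariant, for particular actions of a $C_2$-graded finite group on the added variables. We determine all actions and all added potentials for which periodicity holds. The answer is a condition on two Stiefel--Whitney classes, and it is necessary and sufficient for each singular potential separately. We further show that these periodicities classify the Real $2$-representations on matrix factorization categories, with arbitrary discrete torsion and with no assumption on the singular locus. In particular, the period is exactly eight over $\RR$ and exactly four in the presence of a duality.
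\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\begin{small}\tableofcontents\end{small}

\section{Introduction}

This paper gives a necessary and sufficient condition for Real Kn\"orrer periodicity, and proves that two Real Landau--Ginzburg models have equivalent categories of matrix factorizations only when periodicity relates them.

\subsection{Background and motivation}

For a finite dimensional complex vector space $V$, let $R=\CC\pser{V}$ be the ring of formal functions on $V$, with maximal ideal $\mm$. Kn\"orrer \cite{Kn} showed that, for $0\neq w\in\mm$, the $2$-periodic dg category $\MF(R,w)$ of matrix factorizations is unchanged when $y^2+z^2$ is added to $w$.

Let $\pi:\Gh\to C_2=\{\pm1\}$ be a $C_2$-graded finite group with kernel $G$. Spellmann and Young \cite{SY} consider two ways in which $\Gh$ can act on $(R,w)$.
\begin{itemize}
\item In the \emph{antilinear setting}, the elements of $G$ act linearly, those of $\Gh\setminus G$ act antilinearly, and $\sigma(w)=w$.
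\item In the \emph{contravariant setting}, all elements act linearly and $\sigma(w)=\pi(\sigma)w$.
\end{itemize}
In both cases $\MF(R,w)$ becomes a Real $2$-representation of $G$, on which $\Gh\setminus G$ acts by antilinear or by contravariant functors. We call two Real $2$-representations \emph{equivalent} if a zigzag of Real $G$-equivariant quasi-equivalences connects them.

\begin{theorem}[\cite{SY}]\label{thm:SY}
In the antilinear setting, $\MF(R,w)$ is equivalent to $\MF(R\pser{y,z},w+y^2+z^2)$, where $\sigma(y)=\pi(\sigma)y$ and $\sigma(z)=z$. In the contravariant setting, it is equivalent to $\MF(R\pser{u_1,v_1,u_2,v_2},w+u_1v_1+u_2v_2)$, where $\sigma(u_i)=\pi(\sigma)u_i$ and $\sigma(v_i)=v_i$.
\end{theorem}

Passing to equivariant objects and then to triangulated hulls gives the $(1,1)$- and $4$-periodicities of \cite[Theorems 1.2 and 1.3]{SY}. Brown and Walker \cite{BWa} later showed that the hulls can be omitted. For $\Gh=C_2$, the $4$-periodicity is due to Hori and Walcher \cite{HW}, and Brown \cite{Br} proved an $8$-periodicity for isolated singularities over $\RR$. In the complex linear theory, more general quadratic forms were treated by Preygel \cite[\S9]{Pr}, Hirano \cite{Hi} and Teleman \cite{Te}; the last of these identifies a Stiefel--Whitney obstruction for quadratic bundles.

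These results leave open which other potentials can be added in the Real theory, whether special $w$ have shorter periods, and whether there are Real equivalences unrelated to periodicity. Without a group, converses to Kn\"orrer's theorem were obtained for the $\mathbb{Z}$-graded dg categories of isolated complex singularities by Hua--Keller \cite{HK} and Kalck \cite{Ka}. They rest on the Tjurina algebra, which sees neither the action on the quadratic variables nor discrete torsion, and so do not answer these questions.

\subsection{Main results}

We treat the two settings together. Put $\epsilon=1$ in the antilinear setting and $\epsilon=\pi$ in the contravariant one. A \emph{representation} of $\Gh$ is a finite dimensional complex vector space with an action whose linearity is as prescribed by the setting. A function $f$ on it is \emph{admissible} if $\sigma(f)=\epsilon(\sigma)f$ for all $\sigma$. Let $\CC^\times_\pi$ be $\CC^\times$, with $\Gh\setminus G$ acting by conjugation in the antilinear setting and by inversion in the contravariant one.

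A \emph{model} is a triple $X=(V,w,\mu)$ consisting of a representation $V$, a non-zero admissible $w\in\mm^2$ and a discrete torsion $\mu\in Z^2(\Gh;\CC^\times_\pi)$. Write $\MF(X)$ for the $\mu$-twisted Real $2$-representation on $\MF(\CC\pser{V},w)$. This loses no generality, since finite group actions on $R$ are linearizable and all factorizations of a potential with a linear term are contractible.

A \emph{quadratic representation} is a representation $U$ with a non-degenerate admissible quadratic form $q$. In suitable equivariant coordinates, every model splits as
\[
V=V_{\res}\oplus U,\qquad w=w_{\res}+q,\qquad w_{\res}\in\mm^3\subset\CC\pser{V_{\res}};
\]
see Lemma \ref{lem:split}. We call $(V_{\res},w_{\res})$ the \emph{residual part} and $(U,q)$ the \emph{quadratic part}.

In the antilinear setting put $\Gt=\Gh$. In the contravariant setting put
\[
\Gt=\{(\sigma,\zeta)\in\Gh\times\CC^\times\mid \zeta^2=\pi(\sigma)\},
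\]
and let $(\sigma,\zeta)$ act on $U$ by $\zeta^{-1}\sigma$. In either case $\Gt$ preserves $q$. By Cartan's fixed point theorem, applied to $\mathrm{O}(n,\CC)/\mathrm{O}(n)$, it also preserves a real form $U_\RR\subset U$ on which $q$ is positive definite. The results below hold for any choice of splitting and of $U_\RR$. Let $\RR_\pi$ be the sign representation and $\beta:H^2(\Gt;\Ztwo)\to H^2(\Gt;\CC^\times_\pi)$ the map induced by $\{\pm1\}\subset\CC^\times$.

\begin{definition}
Let $\nu\in Z^2(\Gh;\CC^\times_\pi)$. A virtual real representation $W$ of $\Gt$ is \emph{$\nu$-spin} if it has even dimension $2r$ and the Stiefel--Whitney classes of $W^\circ=W-r(\RR\oplus\RR_\pi)$ satisfy
\[
\sw_1(W^\circ)=0,\qquad \beta\sw_2(W^\circ)=[\nu]\in H^2(\Gt;\CC^\times_\pi).
\]
\end{definition}

\begin{theorem}\label{thm:A}
Let $(V,w,\mu)$ be a model, $U$ a representation, $f\in\mm^2\subset\CC\pser{U}$ admissible and $\nu\in Z^2(\Gh;\CC^\times_\pi)$. There is an equivalence
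\[
\MF(V,w,\mu)\simeq\MF(V\oplus U,w+f,\mu\nu)
\]
if and only if the quadratic term of $f$ is non-degenerate and $U_\RR$ is $\nu$-spin. In that case, tensoring with a spinor module induces a quasi-equivalence of the $\RR$-linear dg categories of Real $G$-equivariant objects in the antilinear setting, and of the dg categories with duality of $G$-equivariant objects in the contravariant setting.
\end{theorem}

Theorem \ref{thm:SY} is the sufficiency statement for two particular representations; see Example \ref{ex:main}. We call the functors in Theorem \ref{thm:A} \emph{Real Kn\"orrer functors}. The second result compares arbitrary models.

\begin{theorem}[Theorem \ref{thm:class}]\label{thm:B}
Let $X=(V,w,\mu)$ and $X'=(V',w',\mu')$ be models with quadratic parts $U$ and $U'$. Then $\MF(X)\simeq\MF(X')$ if and only if
\begin{enumerate}[label=(\alph*)]
\item the residual parts differ by a $\Gh$-equivariant change of coordinates, and
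\item $U'_\RR-U_\RR$ is $\mu'\mu^{-1}$-spin.
\end{enumerate}
In that case there are Real Kn\"orrer functors $\MF(X)\to\MF(Y)\leftarrow\MF(X')$ for some model $Y$.
\end{theorem}

For $\Gh=C_2$ this can be stated without $2$-representations.

\begin{corollary}\label{cor:C}
Let $w$ and $w'$ be non-zero power series of order at least two, in $n$ and $n'$ variables.
\begin{enumerate}[label=(\roman*)]
\item Suppose that the coefficients are real. The $\RR$-linear $2$-periodic dg categories $\MF(\RR\pser{x},w)$ and $\MF(\RR\pser{x'},w')$ are quasi-equivalent if and only if the residual parts differ by a real change of coordinates and the signatures of the Hessians agree modulo $8$.
\item Suppose that the coefficients are complex and that $w$ and $w'$ are negated by given linear involutions. The resulting dg categories with duality are quasi-equivalent if and only if the residual parts differ by an equivariant change of coordinates and $n\equiv n'\pmod 4$.
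\end{enumerate}
\end{corollary}

Thus the periods of Brown and of Hori--Walcher are minimal for every singular potential. We point out that, for non-trivial $G$, our necessity statements concern the category together with its action. We make no claim about abstract equivalences between categories of equivariant objects.

\subsection{Strategy of proof}

The Clifford modules of a quadratic representation define an element of a Brauer--Wall group of $\Gh$, and sufficiency reduces to computing when this element is trivial. In the antilinear setting this is a calculation of a classical kind \cite{ABS}, \cite{At}, \cite{DK}; see \cite{Mo}, \cite{SU} for Real equivariant versions. We reduce the contravariant setting to it by passing to $\Gt$.

Most of the work lies in necessity, because an equivalence need not be $R$-linear. We single out an object $L$ which every quasi-equivalence preserves up to shift. For an isolated singularity it is a summand of the stabilized residue field. The action of $\Gh$ on the additive category generated by the shifts of $L$ then carries two pieces of information. The graded centre of this category gives the representation $V_{\res}$, and its semisimple quotient gives the Brauer--Wall class. The potential $w_{\res}$ is recovered from a variant of Efimov's reconstruction theorem \cite[Theorem 1.2]{Ef}, and the resulting change of coordinates is made equivariant by averaging in a pro-unipotent group.

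\section{Preliminary material}

Throughout, dg categories are $\Ztwo$-graded and, unless stated otherwise, $\CC$-linear. We write $H(\cC)$ for the $\Ztwo$-graded cohomology category of $\cC$ and $\Sigma$ for the shift. Commutators, centres and tensor products follow the Koszul sign rule.

\subsection{Real $2$-representations on matrix factorizations}\label{sec:conv}

We use the definitions of \cite[\S2.3]{SY}. A Real $2$-representation consists of dg functors $\rho(\sigma)$, $\sigma\in\Gh$, and coherent isomorphisms $\theta_{\sigma_2,\sigma_1}:\rho(\sigma_2)\rho(\sigma_1)\Rightarrow\rho(\sigma_2\sigma_1)$. Twisting by $\mu$ multiplies $\theta$ by $\mu$. A \emph{homotopy fixed point} is an object $C$ with closed even isomorphisms $u_\sigma:C\to\rho(\sigma)C$ such that
\begin{equation}\label{eq:fixed}
u_{\sigma_2\sigma_1}=\theta_{\sigma_2,\sigma_1}\circ\rho(\sigma_2)\big(u_{\sigma_1}^{\epsilon(\sigma_2)}\big)\circ u_{\sigma_2}.
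\end{equation}
We shorten `Real $G$-equivariant' to `equivariant'.

On matrix factorizations, $\rho(\sigma)M=M^\sigma$ if $\epsilon(\sigma)=1$ and $\rho(\sigma)M=(M^\vee)^\sigma$ otherwise. Here $(-)^\sigma$ applies $\sigma$ to matrix entries, $f^\vee(\phi)=(-1)^{|f||\phi|}\phi\circ f$ and $d_{M^\vee}=-d_M^\vee$. The coherence data uses the graded double dual isomorphism, which in dual bases is the parity operator $(-1)^{|\cdot|}$. Duality is a monoidal functor and the double dual isomorphism is monoidal. Hence, in both settings, the external product
\begin{equation}\label{eq:box}
\boxtimes:\MF(V,w,\mu)\otimes\MF(V',w',\mu')\to\MF(V\oplus V',w+w',\mu\mu')
\end{equation}
is equivariant. All of this makes sense for zero potentials as well.

A factorization $M$ is \emph{reduced} if $d_M\equiv0$ modulo $\mm$. Every factorization is homotopy equivalent to a reduced one. For reduced $M$ and $v\in V$, let $\lambda_M(v)\in\End(M/\mm M)$ be the derivative of $d_M$ at the origin in the direction $v$. Exact morphisms between reduced factorizations vanish modulo $\mm$, and the reduction of a closed morphism graded commutes with $\lambda(v)$. From the definitions,
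\begin{equation}\label{eq:lambda}
\lambda_{\rho(\sigma)M}(\sigma v)=\epsilon(\sigma)\,\rho(\sigma)(\lambda_M(v)).
\end{equation}

\subsection{Equivariant normal forms}

An automorphism of $R$ is \emph{tangent to the identity} if it is $\CC$-linear and acts trivially on $\mm/\mm^2$.

\begin{lemma}\label{lem:average}
Let $w,w'\in\CC\pser{V}$ be admissible. Suppose that, for each $N$, an automorphism tangent to the identity carries $w$ to $w'$ modulo $\mm^N$. Then a $\Gh$-equivariant automorphism tangent to the identity carries $w$ to $w'$.
\end{lemma}

\begin{proof}
Among the automorphisms of $R/\mm^N$ tangent to the identity, let $T_N$ be the set of those carrying $w$ to $w'$, and $H_N$ the stabilizer of $w$. Then $H_N$ is a unipotent algebraic group and $T_N$ is an $H_N$-torsor. By admissibility, $\Gh$ acts on both by conjugation. The quotients of the lower central series of $H_N$ are rational vector spaces, so $H^1(\Gh;H_N)$ is trivial and $T_N^{\Gh}\neq\emptyset$. This set is a torsor under $\exp(\mathfrak{h}_N^{\Gh})$, where $\mathfrak{h}_N$ is the Lie algebra of $H_N$. For fixed $N$, the images in $\mathfrak{h}_N$ of the real vector spaces $\mathfrak{h}_{N'}^{\Gh}$ stabilize as $N'\to\infty$. Hence so do the images of $T_{N'}^{\Gh}$ in $T_N$, and $\varprojlim T_N^{\Gh}$ is non-empty.
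\end{proof}

Call a power series \emph{essential} if every formal vector field annihilating it vanishes at the origin. Equivalently, all linear relations among its partial derivatives have coefficients in $\mm$. The zero function on the zero space is essential.

\begin{lemma}\label{lem:split}
Let $w\in\mm^2$ be admissible. After an equivariant change of coordinates, $V=V_{\res}\oplus U$ and $w=w_{\res}+q$, with $(U,q)$ a quadratic representation and $w_{\res}\in\mm^3\subset\CC\pser{V_{\res}}$. After a further equivariant change of coordinates on $V_{\res}$, we have $V_{\res}=V_0\oplus Z$ as representations, and $w_{\res}$ is an essential function $w_0\in\CC\pser{V_0}$.
\end{lemma}

\begin{proof}
Let $q$ be the quadratic term of $w$, $V_{\res}$ its radical and $U$ an invariant complement. The derivatives of $w$ along $U$ cut out the graph of an equivariant formal map $V_{\res}\to U$. The restriction $w_{\res}$ of $w$ to this graph is admissible. The usual splitting lemma carries $w$ to $w_{\res}+q$ by an automorphism tangent to the identity, and Lemma \ref{lem:average} makes it equivariant.

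Let $Z\subset V_{\res}$ be the space of values at the origin of the vector fields annihilating $w_{\res}$. It is invariant. Choose an invariant complement $V_0$ and put $w_0=w_{\res}|_{V_0}$. Let $\eta_1,\dots,\eta_l$ annihilate $w_{\res}$ and have values forming a basis of $Z$. The formal map $(v,z)\mapsto\exp(z_1\eta_1)\cdots\exp(z_l\eta_l)(v)$ is tangent to the identity and pulls $w_{\res}$ back to $w_0$. Apply Lemma \ref{lem:average} again. If $w_0$ were not essential, then $Z$ would meet $V_0$ non-trivially.
\end{proof}

\subsection{Koszul factorizations}\label{sec:koszul}

Let $\cO=\CC\pser{z_1,\dots,z_l}$ and $R=\cO\pser{t_1,\dots,t_n}$, and suppose that $w=\sum t_ia_i$. The \emph{Koszul factorization} of $w$ is
\[
K=R\otimes\Lambda(\psi_1,\dots,\psi_n),\qquad d_K=\sum t_i\psi_i^*+\sum a_i\psi_i,
\]
where $\psi_i^*$ denotes contraction. Its dual is a shift of a Koszul factorization of $-w$. For $M\in\MF(R,w)$, let $\bar M=M/(t)M$, a $\Ztwo$-graded complex of finite free $\cO$-modules. Let $\Kos(t;M)$ be the tensor product of $M$ with the Koszul complex of $t$, that is, the iterated cone of the $t_i$ on $M$. The following is a standard property of stabilizations; compare \cite[\S\S2, 4]{Dy}.

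\begin{lemma}\label{lem:koszul}
Let $M,N\in\MF(R,w)$ and let $Q$ be a $\Ztwo$-graded complex of finite free $\cO$-modules. The augmentations induce quasi-isomorphisms
\[
\Hom(N,K\otimes_\cO Q)\to\Hom_\cO(\bar N,Q),\qquad \Hom(N,\Kos(t;M))\to\Hom_\cO(\bar N,\bar M).
\]
In particular, $\Kos(t;M)$ is homotopy equivalent to $K\otimes_\cO\bar M$.
\end{lemma}

\begin{proof}
Both maps are surjective. On either kernel the differential is $\delta+\delta'$, where the Koszul differential $\delta$ lowers exterior degree by one and is acyclic, while $\delta'$ does not lower exterior degree. If $h$ is a contraction for $\delta$ of exterior degree one, then $[\delta+\delta',h]$ is null-homotopic and unipotent. So the kernel is acyclic. The last claim follows from the Yoneda lemma.
\end{proof}

When $\cO=\CC$, the lemma shows that $K$ is independent of the coordinates and of the $a_i$, up to homotopy equivalence.

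\begin{lemma}\label{lem:free}
Let $Q$ be a $\Ztwo$-graded complex of finite free $\cO$-modules whose differential vanishes modulo $(z)$. If $H(Q)$ is free, possibly zero, then the differential of $Q$ is zero.
\end{lemma}

\begin{proof}
Choose a quasi-isomorphism $H(Q)\to Q$. The cycles of its cone are syzygies of arbitrarily high order over a regular local ring, hence free, so the cone is contractible. Thus $H(Q)\to Q$ is a homotopy equivalence. It is then an isomorphism modulo $(z)$, and so an isomorphism.
\end{proof}

\subsection{Hochschild cohomology}\label{sec:HH}

We use the following standard facts, whose proofs are the same for $\mathbb{Z}$- and $\Ztwo$-gradings. For an object $M$ of a dg category $\cC$, taking the arity zero component of a cocycle defines a ring homomorphism $\chi_M:\HH(\cC)\to H\End(M)$. Together these take values in the graded centre of $H(\cC)$. A quasi-equivalence induces an isomorphism of Gerstenhaber algebras on $\HH$, compatible with the maps $\chi_M$ \cite[\S5.4]{Ke}. The Hochschild cohomology of a strictly unital $A_\infty$-algebra is computed by \emph{normalized} cochains, those vanishing whenever an argument is the unit. Finally, a morphism in the homotopy category of unital dg algebras is represented by a strictly unital $A_\infty$-morphism of strictly unital minimal models \cite[Chapter 3]{LH}.

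\section{Kn\"orrer periodicity for quadratic representations}

In this section, we attach a Brauer--Wall class to a quadratic representation, decide when it is trivial and construct the Real Kn\"orrer functors.

\subsection{Clifford modules and Real $2$-lines}

For a quadratic representation $(U,q)$, let $\cS(U)$ be the graded category of finite dimensional graded modules over $\Cl(U,q)$. We write $\gamma(v)$ for the action of $v\in U$, so that $\gamma(v)^2=q(v)$; morphisms graded commute with $\gamma$. Regarding $\gamma$ as a matrix of linear functions on $U$ defines a dg functor
\[
\cS(U)\to\MF(\CC\pser{U},q).
\]
It is a quasi-equivalence by Buchweitz--Eisenbud--Herzog \cite{BEH}; see also \cite[\S4.1]{SY}. The functors $\rho(\sigma)$ preserve linear factorizations and constant morphisms. Hence $\cS(U)$ is a Real $2$-representation and this functor is equivariant.

\begin{definition}
A \emph{Real $2$-line} is a Real $2$-representation on a graded category equivalent to that of finite dimensional graded modules over $\CC$ or over $\Cl_1=\CC[e]/(e^2-1)$, with $e$ odd. It is called \emph{even} or \emph{odd} accordingly.
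\end{definition}

Tensor product, followed by closure under sums and summands, makes the set $\BW(\Gh)$ of equivalence classes of Real $2$-lines a commutative monoid with unit $[\cS(0)]$. We have $[\cS(U)][\cS(U')]=[\cS(U\oplus U')]$. Write $\langle\nu\rangle$ for the class of the $\nu$-twist of $\cS(0)$. Multiplication by $\langle\nu\rangle$ is twisting by $\nu$.

An even $2$-line $\cS$ has two simple objects up to even isomorphism, $S$ and $\Sigma S$. Choose homogeneous isomorphisms $u_\sigma:S\to\rho(\sigma)S$; they are unique up to scalars. Their parities form a homomorphism $a:\Gh\to\Ztwo$. If $a=0$, the left side of \eqref{eq:fixed} is a scalar multiple of the right side, and the scalars form a cocycle with class $c(S)\in H^2(\Gh;\CC^\times_\pi)$. Both $a$ and $c$ are compatible with tensor products. The double dual isomorphism of an odd line is $-1$, so
\begin{equation}\label{eq:shiftclass}
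c(\Sigma S)=c(S)\cdot\epsilon^*\hat c,
\end{equation}
where $\hat c\in H^2(C_2;\{\pm1\})$ is the class of the extension $C_4\to C_2$.

\begin{lemma}\label{lem:group}
We have $[\cS]\langle\nu\rangle=1$ if and only if $\cS$ is even, $a=0$ and $c(S)=[\nu]$ for some simple object $S$. The monoid $\BW(\Gh)$ is a group.
\end{lemma}

\begin{proof}
The conditions say that the $\nu$-twist of $\cS$ is even and has a simple homotopy fixed point $S$. Such a point defines an equivariant equivalence from $\cS(0)$, sending $\CC$ to $S$, and conversely. For any $2$-line, the square is even and the fourth power has $a=0$. So $[\cS]^4\langle\nu\rangle=1$ for some $\nu$.
\end{proof}

\subsection{The spin condition}

\begin{proposition}\label{prop:spin}
Let $U$ and $U'$ be quadratic representations.
\begin{enumerate}[label=(\roman*)]
\item $[\cS(U)]\langle\nu\rangle=1$ if and only if $U_\RR$ is $\nu$-spin.
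\item $[\cS(U)]^8=1$.
\item $[\cS(U)]\langle\mu\rangle=[\cS(U')]\langle\mu'\rangle$ if and only if $U'_\RR-U_\RR$ is $\mu'\mu^{-1}$-spin.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The $2$-line $\cS(U)$ is even exactly when $\dim U$ is, so let $\dim U=2r$. Let $S$ be a simple module and put $T_\sigma=u_\sigma^{-1}$. Write $\pi(\sigma)=(-1)^{|\sigma|}$ with $|\sigma|\in\{0,1\}$.

\emph{Antilinear setting.} Here $T_\sigma$ is a linear or antilinear operator on $S$ with $T_\sigma\gamma(v)=(-1)^{a(\sigma)}\gamma(\sigma v)T_\sigma$. When $a=0$, the class $c(S)$ is the multiplier of $\sigma\mapsto T_\sigma$.

Identify $U_\RR$ with $\RR^{2r}$ and let $\tau=\operatorname{diag}(1,-1,\dots,1,-1)$. The antilinear extension of $\tau$ fixes a real form of $U$ of signature $(r,r)$, whose Clifford algebra is a real graded matrix algebra. So $S$ has an even antilinear involution $J$ with $J\gamma(v)=\gamma(\tau v)J$ for $v\in U_\RR$. Write the action of $\sigma$ on $U_\RR$ as $g_\sigma\tau^{|\sigma|}$, and lift $g_\sigma\in\mathrm{O}(2r)$ to a product $\tilde g_\sigma$ of unit vectors. We may take $T_\sigma=\gamma(\tilde g_\sigma)J^{|\sigma|}$. Thus $(-1)^{a(\sigma)}=\det g_\sigma$, that is, $a=\sw_1(U_\RR^\circ)$.

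If $a=0$, then $\sigma\mapsto(g_\sigma,\pi(\sigma))$ is a homomorphism to $\SO(2r)\rtimes C_2$, where $C_2$ acts through $\tau$. The class $c(S)$ is $\beta$ of the pullback of the class of the double cover $\Spin(2r)\rtimes C_2$. Since $B\SO(2r)$ is simply connected, the Serre spectral sequence shows that a class in $H^2(B(\SO(2r)\rtimes C_2);\Ztwo)$ is determined by its restrictions to $\SO(2r)$ and $C_2$. For the double cover these are $\sw_2$ and $0$, and the same holds for $\sw_2((\RR^{2r})^\circ)$. Hence $c(S)=\beta\sw_2(U_\RR^\circ)$, and Lemma \ref{lem:group} applies.

\emph{Contravariant setting.} Choose a homogeneous basis of $S$ in which $\gamma(v)$ is Hermitian for $v\in U_\RR$, and use the dual basis of $S^\vee$. Let $\Omega_\zeta$ act by $1$ on the even part and by $\zeta$ on the odd part. Put $P=\Omega_{-1}$, so that $\gamma(v)^\vee=\gamma(v)^tP$. An even invertible matrix $T_\sigma$ defines an isomorphism $\rho(\sigma)S\to S$ exactly when
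\[
\gamma(\sigma v)=T_\sigma\gamma(v)T_\sigma^{-1}\quad(|\sigma|=0),\qquad
\gamma(\sigma v)=-T_\sigma\gamma(v)^tPT_\sigma^{-1}\quad(|\sigma|=1).
\]
For an odd matrix $M$, the conjugate $\Omega_\zeta M\Omega_\zeta^{-1}$ is $\zeta M$ if $\zeta^2=1$ and $\zeta MP$ if $\zeta^2=-1$. Let $\kappa$ denote complex conjugation and put
\[
\tilde T_{(\sigma,\zeta)}=T_\sigma\Omega_\zeta\kappa^{|\sigma|},\qquad(\sigma,\zeta)\in\Gt.
\]
In both cases, the condition on $T_\sigma$ says that $\tilde T_{(\sigma,\zeta)}$ conjugates $\gamma(v)$ to $\gamma(\zeta^{-1}\sigma v)$ for $v\in U_\RR$. This is the antilinear problem for $\Gt$ acting on $U_\RR\otimes\CC$. Therefore $a=0$ if and only if $\sw_1(U_\RR^\circ)=0$.

Assume this. By Schur's lemma we may scale each $T_\sigma$ to be unitary, so that $(T_\sigma^t)^{-1}=\overline{T_\sigma}$. A cocycle $c$ representing $c(S)$ is then given by
\[
c(\sigma_2,\sigma_1)\,T_{\sigma_2\sigma_1}=
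\begin{cases}
T_{\sigma_2}T_{\sigma_1}&\text{if }|\sigma_2|=0,\\
T_{\sigma_2}\overline{T_{\sigma_1}}P^{|\sigma_1|}&\text{if }|\sigma_2|=1.
\end{cases}
\]
Since $\overline{\Omega_{\zeta_1}}=P^{|\sigma_1|}\Omega_{\zeta_1}$ and the $\Omega_\zeta$ commute with even matrices, the multiplier of $\tilde T$ is the inflation of $c$. This cocycle takes values in $\mathrm{U}(1)$, where inversion and conjugation agree, and $\mathrm{U}(1)\subset\CC^\times$ induces an isomorphism on $H^2$ for either action. So $c(S)$ inflates to $\beta\sw_2(U_\RR^\circ)$. By the five term exact sequence, the kernel of inflation is generated by the class $\pi^*\hat c$ of the extension $\Gt\to\Gh$. In view of \eqref{eq:shiftclass}, the classes $[\nu]$ and $c(S)$ have the same inflation exactly when $[\nu]\in\{c(S),c(\Sigma S)\}$. Apply Lemma \ref{lem:group}.

(ii) The virtual representation $(8U_\RR)^\circ=4(2U_\RR)^\circ$ has $\sw_1=\sw_2=0$.

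(iii) By (i) and (ii), the equality holds exactly when $U'_\RR+7U_\RR$ is $\mu'\mu^{-1}$-spin. Subtracting $8U_\RR$ does not affect this condition.
\end{proof}

\subsection{Real Kn\"orrer functors}

Suppose that $U_\RR$ is $\nu$-spin. By Lemma \ref{lem:group} and Proposition \ref{prop:spin}, some simple Clifford module $S$ is a homotopy fixed point of $\MF(U,q,\nu)$. Put $\Gamma=\ker\epsilon$. This is $\Gh$ in the antilinear setting and $G$ in the contravariant one.

\begin{proposition}\label{prop:knorrer}
For every model $(V,w,\mu)$, the \emph{Real Kn\"orrer functor}
\[
-\boxtimes S:\MF(V,w,\mu)\to\MF(V\oplus U,w+q,\mu\nu)
\]
is an equivariant quasi-equivalence. It induces a quasi-equivalence on $\Gamma$-homotopy fixed points which, in the contravariant setting, is a dg form functor.
\end{proposition}

\begin{proof}
Equivariance follows from \eqref{eq:box}. Forgetting the action, $q$ is a sum of hyperbolic planes and $S$ is, up to shift, the external product of their rank one factorizations. So the functor is a quasi-equivalence by \cite[Theorem 3.1]{Kn}.

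Morphism complexes between $\Gamma$-fixed points are the $\Gamma$-invariants of the underlying complexes, so the induced functor is fully faithful on cohomology. Each fixed point $N$ of the target is a summand of the induced object $\bigoplus_{\sigma\in\Gamma}\rho(\sigma)N$. This object lies in the essential image, because induction is a dg functor commuting with $-\boxtimes S$. It remains to see that $H^0(\MF(V,w,\mu)^\Gamma)$ is idempotent complete, for which the argument of \cite[\S3]{BWa} applies. Namely, $Z^0(\MF(V,w,\mu)^\Gamma)$ is idempotent complete and its endomorphism rings are finite over the complete local ring $R^\Gamma$. It is therefore Krull--Schmidt, and so is its quotient $H^0$. The last assertion follows from \cite[Theorem 5.5]{SY}, by which an equivariant dg functor induces a dg form functor on $G$-fixed points.
\end{proof}

\begin{example}\label{ex:main}
\begin{enumerate}[wide,labelindent=0pt,label=(\roman*)]
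\item In the antilinear part of Theorem \ref{thm:SY}, $U_\RR=\RR_\pi\oplus\RR$, so $U_\RR^\circ=0$.
\item Let $\Gh=C_2$ in the antilinear setting. A real quadratic form with $n_+$ positive and $n_-$ negative squares has $U_\RR=n_+\RR+n_-\RR_\pi$. For a virtual form $W$ of signature $n_+-n_-=2k$ we get $W^\circ=k(\RR-\RR_\pi)$, with total Stiefel--Whitney class $(1+\pi)^{-k}$. Here $\beta$ is injective, so $W$ is $1$-spin exactly when $8$ divides the signature.
\item Let $\Gh=C_2$ in the contravariant setting. Then $\Gt=C_4$, whose element of order two acts on $U_\RR$ by $-1$. So $U_\RR$ is a multiple of the rotation plane $\Pi$. The total class of $(r\Pi)^\circ$ is $(1+\sw_2\Pi)^r(1+\pi)^{-r}$. We have $\pi^2=0$ in $H^2(C_4;\Ztwo)$, and every $[\nu]$ inflates to the trivial class. Hence $r\Pi$ is $\nu$-spin exactly when $r$ is even. Pulling back $2\Pi$ along the grading gives the contravariant part of Theorem \ref{thm:SY}.
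\item Let $\Gh=G=A_5$ and let $U$ be the irreducible representation of dimension four. Its spin cover is the binary icosahedral group, so adding $q$ changes the discrete torsion by the non-trivial class of $H^2(A_5;\CC^\times)$. For the binary icosahedral group itself, $U$ gives an untwisted periodicity, although it has no non-zero invariant isotropic subspace.
\end{enumerate}
\end{example}

\begin{remark}
For any $U$ of even dimension, \eqref{eq:box} and Kn\"orrer's theorem give an equivalence $\MF(V,w,\mu)\otimes\cS(U)\simeq\MF(V\oplus U,w+q,\mu)$. On the left, $\sigma$ acts as $\Sigma^{a(\sigma)}\rho(\sigma)$. For $U_\RR=\Pi$ one has $a=\pi$, which is the shift of the duality in \cite[Theorem 1.3]{SY}.
\end{remark}

\section{Quasi-equivalences of matrix factorization categories}

In this section, we extract from a quasi-equivalence the data to which equivariance will be applied in Section \ref{sec:class}. No group acts here.

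\subsection{The minimal model of the residue field}

Let $w\in\mm^3\subset R=\CC\pser{V}$. Choose a basis $v_i$ of $V$ with dual coordinates $x_i$. Let $K_w$ be the Koszul factorization for $t=x$, and put $A_w=\End(K_w)$ and $\Lambda=\Lambda(V)$. We view $A_\infty$-structures and Hochschild cochains as multilinear maps on the shifted space. For a dg algebra this means $m_1(a)=da$ and $m_2(a,a')=(-1)^{|a|+1}aa'$. Inserting the odd element
\[
b=-\sum x_iv_i\in\Lambda\otimes R
\]
then produces no signs. For a cochain $c$, put
\[
c^b_k(a_1,\dots,a_k)=\sum c(b,\dots,b,a_1,b,\dots,b,a_k,b,\dots,b),
\]
summed over all insertions of $b$. This use of $b$ is familiar from mirror symmetry \cite{CHL}, \cite{Sm}. The next lemma is essentially known \cite{Dy}, \cite{Ef}. We verify the precise form we need in Appendix \ref{app}.

\begin{lemma}\label{lem:model}
There are an algebra isomorphism $H(A_w)\simeq\Lambda$ and a strictly unital minimal model $(\Lambda,m)$ of $A_w$ with the following properties.
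\begin{enumerate}[label=(\roman*)]
\item $\Lambda$ acts faithfully on $K_w/\mm K_w$, and $v\in V$ acts by $\lambda_{K_w}(v)$.
\item $m^b_0=-w\cdot1$.
\item If $w'-w\in\mm^N$ with $N\geq3$, and $m'$ is the model of $A_{w'}$, then $m'_k=m_k$ for $k<N$ and $m'_N-m_N$ lowers total exterior degree by exactly $N$.
\end{enumerate}
\end{lemma}

Write $v_I$ for the monomial basis of $\Lambda$ and $\partial=m_1^b$.

\begin{lemma}\label{lem:twisted}
There is an $R$-basis $\{e_I\}$ of $\Lambda\otimes R$ with $e_\emptyset=1$, $e_I\equiv v_I$ modulo $\mm$, and
\begin{equation}\label{eq:partial}
\partial e_I=\sum_{i\in I}\pm\frac{\partial w}{\partial x_i}\,e_{I\setminus i}.
\end{equation}
Every normalized cochain $c$ satisfies $[m,c]^b_0=\partial(c^b_0)$.
\end{lemma}

\begin{proof}
The operations $m^b$ form a curved $A_\infty$-structure whose curvature is a multiple of the strict unit. The curvature therefore drops out of the relation of arity two. So $\partial$ is a derivation of the unital, possibly non-associative, product given by $m_2^b$, and this product is the exterior product modulo $\mm$. Differentiating Lemma \ref{lem:model}(ii) gives $\partial v_i=(\partial w/\partial x_i)\cdot1$. Let $e_I$ be the left-nested product of the $v_i$, $i\in I$. These elements form a basis by Nakayama's lemma, and \eqref{eq:partial} is the Leibniz rule. Finally, $[m,c]_0^b=m_1^b(c_0^b)\pm c_1^b(m_0^b)$, and the second term vanishes because $c$ is normalized.
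\end{proof}

\begin{corollary}\label{cor:centre}
If $w$ is essential, the image of $\chi:\HH(A_w)\to\Lambda$ is $\CC$.
\end{corollary}

\begin{proof}
Let $c$ be a normalized cocycle and write $c_0^b=\sum r_Ie_I$. It is annihilated by $\partial$. For $i\in I$, the coefficient of $e_{I\setminus i}$ in $\partial(c_0^b)$ is a relation among the partial derivatives of $w$ in which $\partial w/\partial x_i$ has coefficient $\pm r_I$. Thus $r_I\in\mm$ for $I\neq\emptyset$. Reducing modulo $\mm$ gives $c_0\in\CC$.
\end{proof}

For polynomial potentials, and when the induced automorphism of $\Lambda$ is the identity, the next result is Efimov's \cite[Theorem 1.2]{Ef}. We need to allow unipotent automorphisms, and give a direct proof.

\begin{proposition}\label{prop:efimov}
Let $w,w'\in\mm^3$. Suppose that $A_w$ and $A_{w'}$ are isomorphic in the homotopy category of dg algebras, by an isomorphism inducing the identity on $\Lambda^{\geq1}/\Lambda^{\geq2}$. Then, for each $N$, an automorphism tangent to the identity carries $w$ to $w'$ modulo $\mm^N$.
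\end{proposition}

\begin{proof}
An automorphism $\phi$ tangent to the identity carries $K_w$ to a factorization homotopy equivalent to $K_{\phi(w)}$, and does not change $\lambda$. By Lemma \ref{lem:model}(i), the resulting isomorphism $A_w\simeq A_{\phi(w)}$ induces the identity of $\Lambda$. The hypothesis is thus unaffected by such changes of coordinates. By induction we may assume that $w'-w\in\mm^N$, $N\geq3$, and must improve $N$ to $N+1$.

Let $f:(\Lambda,m)\to(\Lambda,m')$ be a strictly unital $A_\infty$-isomorphism representing the given one. Its linear part $f_1$ is an even algebra automorphism, and $f_1-1$ raises exterior degree by at least two. So $f$ is a locally unipotent automorphism of the tensor coalgebra, and $\xi=\log f$ is a coderivation. The Lie algebra of the group of strictly unital automorphisms consists of normalized cochains, so $\xi$ is normalized. Also $\xi_0=0$ and $\xi_1(V)\subset\Lambda^{\geq3}$, whence
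\begin{equation}\label{eq:xi}
\xi_0^b\in\Lambda^{\geq3}\otimes\mm+\Lambda\otimes\mm^2.
\end{equation}

Put $T=\Ad_f-1$ and $c=Tm=m'-m$. Then
\[
[\xi,m]=\log(1+T)\,m=c-\tfrac12Tc+\tfrac13T^2c-\cdots,
\]
the sum being finite in each arity. By Lemma \ref{lem:model}(iii), every term vanishes in arities below $N$. The arity $N$ component of $T^jc$ is $(\Ad_{f_1}-1)^jc_N$. For $j\geq1$ it lowers exterior degree by less than $N$, so its value on $(b,\dots,b)$ has no scalar part. Let $\pr:\Lambda\otimes R\to R$ be the projection to exterior degree zero. Using Lemma \ref{lem:model}(ii), we obtain
\begin{equation}\label{eq:log}
\pr\,[\xi,m]_0^b\equiv\pr c_0^b=w-w'\pmod{\mm^{N+1}}.
\end{equation}

On the other hand, $[\xi,m]_0^b=-\partial(\xi_0^b)$. Let $\mathfrak{j}$ be the Jacobian ideal of $w$. By \eqref{eq:partial}, $\pr\partial$ is an $R$-linear map to $\mathfrak{j}$, and $\pr\partial e_I\in\mm\mathfrak{j}$ when $|I|\geq2$. As $v_I\equiv e_I$ modulo $\mm$, also $\pr\partial v_I\in\mm\mathfrak{j}$ when $|I|\geq2$. Now \eqref{eq:xi} and \eqref{eq:log} give $w'-w\in\mm^2\mathfrak{j}+\mm^{N+1}$.

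Choose a vector field $\eta$ with coefficients in $\mm^2$ such that $\eta(w)\equiv w'-w$ modulo $\mm^{N+1}$. Since $\eta(w)\in\mm^N$ and $\eta$ raises order, $\exp(\eta)w\equiv w'$ modulo $\mm^{N+1}$.
\end{proof}

\subsection{A distinguished object}

Let $V=V_0\oplus U\oplus Z$ and $w=w_0+q$, with $q$ non-degenerate on $U$ and $w_0\in\mm^3$ essential on $V_0$. Put $\cC=\MF(R,w)$. We use Section \ref{sec:koszul} with $\cO=\CC\pser{Z}$ and with $t$ the coordinates on $V_0\oplus U$. Let $S$ be a simple graded $\Cl(U,q)$-module, with endomorphism algebra $D=\CC$ or $\Cl_1$, and define
\[
L=K_{w_0}\boxtimes S\boxtimes\cO\in\cC.
\]
The Koszul factorization of $q$ is a Clifford module, so $K$ is a direct sum of shifts of $L$. The inclusion $A_{w_0}\pser{z}\otimes D\to\End(L)$ is a quasi-isomorphism. Indeed, $D$ has a complement in the endomorphism complex of the factorization $S$ with a homogeneous contraction, and this contraction extends to completed tensor products. Hence
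\[
H\End(L)=E\otimes D,\qquad E=\Lambda(V_0)\otimes\cO.
\]
The graded centre of this algebra is $E$. It is local, and its maximal ideal $\nn$ satisfies $\nn/\nn^2=V_0\oplus Z^\vee$, with $V_0$ odd and $Z^\vee$ even.

\begin{lemma}\label{lem:image}
The image of $\chi_L:\HH(\cC)\to E\otimes D$ is $\cO$. Its kernel contains all odd classes and is closed under the Gerstenhaber bracket.
\end{lemma}

\begin{proof}
Restriction along $A_{w_0}\to\End(L)$ factors $\chi_L$ through the Hochschild cohomology of $A_{w_0}$ with coefficients in $A_{w_0}\pser{z}\otimes D$. This bimodule is a product of shifts of the diagonal bimodule. By Corollary \ref{cor:centre}, the image of $\chi_L$ lies in $\cO\otimes D$. Being central, it lies in $\cO$, and multiplication by functions realizes all of $\cO$. As $\cO$ is even, odd classes map to zero. A class in the kernel has a representative whose arity zero component vanishes at $L$, and the bracket of two such cochains has the same property.
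\end{proof}

Let $\cC'$ be a second category of this form, with primed notation for its data. Let $F:H(\cC)\to H(\cC')$ be induced by a zigzag of quasi-equivalences.

\begin{proposition}\label{prop:rigid}
The object $F(L)$ is isomorphic to $L'$ or to $\Sigma L'$.
\end{proposition}

\begin{proof}
Identify $\HH(\cC)$ with $\HH(\cC')$ as in Section \ref{sec:HH}. Choose a reduced $N\in\cC$ with $F(N)\simeq L'$. By Lemma \ref{lem:image}, $\chi_N=\chi_{L'}$ takes values in $\cO'$.

We first show that $\chi_N(t_i)=0$. Choose a basis of each object of $\cC'$, taking the standard one for $L'$. Since $w'$ does not involve $z'_j$, there is an odd Hochschild cocycle $\Delta_j$ on $\cC'$ whose arity one component is entrywise differentiation by $z'_j$, whose arity zero component at $M$ is $\pm\partial d_M/\partial z'_j$, and whose other components vanish. Its arity zero component at $L'$ is zero, so
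\[
\chi_{L'}([\Delta_j,\alpha])=\pm\frac{\partial}{\partial z'_j}\chi_{L'}(\alpha),\qquad\alpha\in\HH(\cC').
\]
By Lemma \ref{lem:image}, every iterated bracket of $t_i$ with the $\Delta_j$ lies in $\ker\chi_L$. If $\chi_N(t_i)\in\cO'$ were non-zero, one of its iterated derivatives would be a unit. We would then have a central element which is zero on $L$ and invertible on $N$, forcing $H\Hom(N,L)=0$. But $H\Hom(N,K)=H\Hom_\cO(\bar N,\cO)$ is non-zero by Lemmas \ref{lem:koszul} and \ref{lem:free}. This proves the claim. It follows, one cone at a time, that $\Kos(t;N)$ is homotopy equivalent to a direct sum of shifts of $N$.

Next, $H\End(N)\simeq E'\otimes D'$ is finite over $R/(t)=\cO$, which acts through a homomorphism $\cO\to\cO'$. Hence $\cO'$ is finite over $\cO$ and $\dim Z'\leq\dim Z$. Exchanging the two categories gives equality. By the Auslander--Buchsbaum formula, $\cO'$ is free over $\cO$, and therefore so is $H\End(N)$.

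Lemma \ref{lem:koszul} now shows that
\[
H\End_\cO(\bar N)\simeq H\Hom(N,\Kos(t;N))
\]
is free over $\cO$. By Lemma \ref{lem:free}, the differential $[d_{\bar N},-]$ is zero. Applying it to the parity operator gives $d_{\bar N}=0$. So $\Kos(t;N)\simeq K\otimes_\cO\bar N$ is a direct sum of shifts of $L$, and it has $N$ as a summand. The rings $H^0\End(N)$ and $H^0\End(L)$ are local, so $N$ is isomorphic to $L$ or $\Sigma L$.
\end{proof}

Let $\cL\subset H(\cC)$ be the full subcategory of objects isomorphic to finite sums of shifts of $L$. Its graded centre is $E$. By Proposition \ref{prop:rigid}, $F$ restricts to an equivalence $\cL\simeq\cL'$. It therefore induces an isomorphism $\varphi:E\to E'$ and, on $\nn/\nn^2$, isomorphisms
\[
\varphi_0:V_0\to V_0',\qquad\varphi_Z:Z^\vee\to Z'^\vee.
\]

\begin{corollary}\label{cor:potential}
Identify $V_0$ with $V'_0$ by $\varphi_0$. For each $N$, an automorphism tangent to the identity carries $w_0$ to $w'_0$ modulo $\mm^N$.
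\end{corollary}

\begin{proof}
Put $B=A_{w_0}\pser{z}$ and $B'=A_{w'_0}\pser{z'}$. Proposition \ref{prop:rigid} gives an isomorphism $B\otimes D\simeq B'\otimes D'$ in the homotopy category of dg algebras, which induces $\varphi$ on the graded centres of the cohomologies. Dividing the cohomologies by their radicals shows that $D\simeq D'$.

We claim that $\varphi$ is induced by an isomorphism $B\simeq B'$. This is clear if $D=\CC$. If $D=\Cl_1$, tensor with $D^{\mathrm{op}}$ to obtain $B\otimes\End(\CC^{1|1})\simeq B'\otimes\End(\CC^{1|1})$. The resulting quasi-equivalence of perfect modules matches the free modules of rank one, and hence their indecomposable summands up to shift. These summands have endomorphism algebras $B$ and $B'$. The induced map $E\to E'$ is compatible with the actions of the graded centres, so it is $\varphi$.

Now consider the composition $A_{w_0}\to B\simeq B'\to A_{w'_0}$, where the last map sets $z'=0$. On cohomology it is a homomorphism of exterior algebras inducing $\varphi_0$ on $\Lambda^{\geq1}/\Lambda^{\geq2}$. It is thus an isomorphism, and Proposition \ref{prop:efimov} applies.
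\end{proof}

\section{Classification of Real matrix factorization categories}\label{sec:class}

In this section, we restore the action of $\Gh$ and prove the main results. Condition (ii) below shows that the converse requires equivariance only on cohomology.

\begin{theorem}\label{thm:class}
For models $X=(V,w,\mu)$ and $X'=(V',w',\mu')$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The Real $2$-representations $\MF(X)$ and $\MF(X')$ are equivalent.
\item There is a zigzag of quasi-equivalences of the underlying dg categories for which the induced functor $F:H(\MF(X))\to H(\MF(X'))$ admits an equivariant structure.
\item The residual parts differ by an equivariant change of coordinates, and $U'_\RR-U_\RR$ is $\mu'\mu^{-1}$-spin.
\item Up to equivariant changes of coordinates, there are Real Kn\"orrer functors $\MF(X)\to\MF(Y)\leftarrow\MF(X')$ for some model $Y$.
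\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:knorrer} gives (iv)$\Rightarrow$(i). A quasi-inverse of an equivariant equivalence of graded categories is equivariant, so (i)$\Rightarrow$(ii).

(iii)$\Rightarrow$(iv). Identify the residual parts. Let $Y$ have this residual part, quadratic part $U'\oplus U^{\oplus8}$ and discrete torsion $\mu'$. It arises from $X$ by adding $U'\oplus U^{\oplus7}$, which is $\mu'\mu^{-1}$-spin, and from $X'$ by adding $U^{\oplus8}$, which is $1$-spin.

(ii)$\Rightarrow$(iii). Put both models in the form of Lemma \ref{lem:split}. By Section \ref{sec:koszul}, $\rho(\sigma)K_{w_0}$ is homotopy equivalent to a shift of $K_{w_0}$, and $\rho(\sigma)S$ is a shift of $S$. So $\cL$ is stable under $\Gh$. The group acts on the graded centre $E$ by $(\sigma\cdot\alpha)_{\rho(\sigma)M}=\rho(\sigma)(\alpha_M)$. Since $F$ is equivariant, so is $\varphi:E\to E'$.

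We compute the action on $\nn/\nn^2$. The map $R\to E$ is equivariant, so the action on $Z^\vee$ is the given one. By Lemma \ref{lem:model}(i) and the naturality of $\lambda$, an element $v\in V_0\subset E$ acts on $M/\mm M$ by $\lambda_M(v)$ for every reduced $M\in\cL$. For $M\neq0$, the kernel of $E\to\End(M/\mm M)$ is $(z)$. Equation \eqref{eq:lambda} therefore gives
\[
\sigma\cdot v\equiv\epsilon(\sigma)\,\sigma v\pmod{(z)}.
\]
The same sign appears for $X'$. Hence $\varphi_0$ and $\varphi_Z$ are isomorphisms of representations. By Corollary \ref{cor:potential} and Lemma \ref{lem:average}, the pairs $(V_0,w_0)$ and $(V_0',w_0')$ differ by an equivariant change of coordinates. As $Z\simeq Z'$, the same holds for the residual parts.

It remains to compare the quadratic parts. Dividing the morphism spaces of $\cL$ by $\nn$ gives a Real $2$-line $\cL/\nn$, and $F$ induces $[\cL/\nn]=[\cL'/\nn']$. Let $\cT$ be the even $2$-line obtained in the same way from $(V_{\res},w_{\res})$ with trivial discrete torsion. The equivariant functor \eqref{eq:box} sends $(K_{w_0}\boxtimes\cO,S)$ to $L$ and is an isomorphism on the cohomology of endomorphisms. Thus
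\[
[\cL/\nn]=[\cT]\,[\cS(U)]\,\langle\mu\rangle,\qquad[\cL'/\nn']=[\cT']\,[\cS(U')]\,\langle\mu'\rangle.
\]
The class $[\cT]$ need not be trivial, but it depends only on the equivariant isomorphism class of the residual part. So $[\cT]=[\cT']$. By Lemma \ref{lem:group} we may cancel it, and Proposition \ref{prop:spin}(iii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Split both $w$ and $f$ by Lemma \ref{lem:split}. The residual part of $w+f$ is the sum of those of $w$ and $f$. If the two Real $2$-representations are equivalent, Theorem \ref{thm:class} forces the residual part of $f$ to have dimension zero. Hence the quadratic term of $f$ is non-degenerate, and the same theorem shows that $U_\RR$ is $\nu$-spin. Conversely, under these conditions $f$ is a quadratic form in suitable equivariant coordinates, and Proposition \ref{prop:knorrer} gives the remaining assertions.
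\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
(i) Let $C_2$ act by conjugation of coefficients. By Galois descent, the fixed point category is $\MF(\RR\pser{x},w)$. By Example \ref{ex:main}(ii), the stated conditions are those of Theorem \ref{thm:class}(iii). They are sufficient by Theorem \ref{thm:class}(iv) and Proposition \ref{prop:knorrer}.

Conversely, a zigzag of real quasi-equivalences complexifies to an equivariant one. The category $\MF(\RR\pser{x},w)\otimes_\RR\CC$ is a full subcategory of $\MF(\CC\pser{x},w)$. Every complex factorization is a summand of an object of this subcategory, namely of the sum with its conjugate. The homotopy category of $\MF(\CC\pser{x},w)$ is triangulated and, as in Proposition \ref{prop:knorrer}, idempotent complete. Applying $\Perf$ thus gives a zigzag of quasi-equivalences between the complex categories. On cohomology it is the extension of an equivariant equivalence to idempotent completions, so Theorem \ref{thm:class}(ii) holds.

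(ii) For $\Gh=C_2$, contravariant Real $2$-representations are dg categories with duality \cite[Example 5.2]{SY}. Apply Theorem \ref{thm:class} and Example \ref{ex:main}(iii).
\end{proof}

\appendix
\section{Calculations for the proof of Lemma \ref{lem:model}}\label{app}

Denote the variables of $K_w$ by $s_i$, reserving $x_i$ for the coefficients of $b$. Let $w^{(j)}$, $j\geq3$, be the homogeneous components of $w$, and take $a_i=\sum_j\frac1j\,\partial w^{(j)}/\partial s_i$. Normal ordering identifies
\[
A_w=\CC\pser{s}\otimes\Lambda(\psi)\otimes\Lambda(\psi^*).
\]
Its differential is $\delta+\delta'$, where $\delta=[\sum s_i\psi_i^*,-]$ and $\delta'=[\sum a_i\psi_i,-]$. Write $\delta'=\sum_j\delta_j$, with $\delta_j$ the contribution of $w^{(j)}$.

Identify $\Lambda$ with $\Lambda(\psi^*)$ by $v_i=\psi_i^*$, with inclusion $\iota$ into $A_w$ and projection $p$. The operator $\delta$ is the Koszul differential of the first two factors. On elements of total degree $k>0$ in $s$ and $\psi$ put $h=\frac1k\sum\psi_i\,\partial/\partial s_i$, and put $h=0$ in degree zero. Then
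\[
[\delta,h]=1-\iota p,\qquad h^2=0,\qquad h\iota=0,\qquad ph=0.
\]
Since $h\delta'$ raises the order in $s$, the perturbation lemma applies. Combined with homotopy transfer \cite[\S6.4]{KS}, it gives a model in which $m_k$ is a sum over planar rooted trees with $k$ leaves. Leaves carry $\iota$, the root carries $p$ and internal edges carry $-h$. Binary vertices carry the product and unary vertices carry some $\delta_j$. The perturbed contraction again satisfies the three side conditions, and its inclusion sends $1$ to $1$. Hence the model is strictly unital.

A tree with unary vertices $\delta_{j_1},\dots,\delta_{j_l}$ has $k+l-2$ internal edges. Counting the degree in $s$, it contributes only if
\begin{equation}\label{eq:count}
(j_1-2)+\dots+(j_l-2)=k-2.
\end{equation}
So $m_1=0$ and $m_2$ is given by the exterior product. The perturbed inclusion agrees with $\iota$ modulo $(s)$, and $\lambda_{K_w}(v_i)=\psi_i^*$ because $a_i\in(s)^2$. This proves (i).

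By \eqref{eq:count}, $m_k$ involves only the $w^{(j)}$ with $j\leq k$. Moreover, $w^{(N)}$ enters $m_N$ only through trees with a single unary vertex. Give $\psi_i^*$ weight $1$, and give $s_i$ and $\psi_i$ weight $-1$. The product and $h$ preserve weight, while $\delta_N$ has weight $-N$. This proves (iii).

For (ii), summing the trees with $b$ at every leaf gives $m_0^b=p(g)$, where
\[
g=\delta'B+B^2,\qquad B=b-h(g),
\]
and $B$ is obtained by iterating these equations from $B=b$. If $B=b+\sum\beta_i\psi_i$ with $\beta_i\in\CC\pser{x,s}$, then $g=-\sum x_i(a_i+\beta_i)$ is a scalar function, and $b-h(g)$ again has this form. So the solution has this form. As $\delta g=0$, we have $\delta B=p(g)-g$, and therefore
\[
(d_{K_w}+B)^2=w(s)+\delta B+g=w(s)+p(g).
\]
The left side equals $\sum(s_i-x_i)(a_i+\beta_i)$, while $p(g)$ depends only on $x$. Setting $s=x$ gives $p(g)=-w(x)$. \qed

\end{document}
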